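# Exact tail asymptotics for the location of the maximum of non-intersecting Brownian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time $\mathcal T_N$ at which the top path of $N$ non-intersecting Brownian bridges, Brownian excursions or reflected Brownian bridges is highest. For each model we find the asymptotics of $\mathbb P(|\mathcal T_N-\frac12|>\varepsilon)$ up to a factor $1+o(1)$, with all constants explicit, whenever $N\varepsilon^3\to\infty$ and $\varepsilon$ stays away from $\frac12$. This replaces the small deviation inequalities of Nguyen and Remenik by an equivalence, and proves the exponent $\frac{64}3N\varepsilon^3$ which they conjectured on the half-line. In the remaining range $\varepsilon\to\frac12$ we determine the logarithmic asymptotics.

## 1. Introduction and main results

Take $N$ standard Brownian paths $B_1<\dots<B_N$ which leave the origin at time $0$, return to it at time $1$, and are conditioned not to meet in between. The paths may be Brownian bridges on the line (bb), Brownian excursions (be), or reflected Brownian bridges (rbb). Each system is the weak limit of the corresponding system with distinct endpoints. With $\star$ standing for any of the three, let
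$$\mathcal M_N^\star=\max_{t\in[0,1]}B_N(t),\qquad \mathcal T_N^\star=\operatorname*{argmax}_{t\in[0,1]}B_N(t).$$
This paper is about the tails of $\mathcal T_N^\star$. We first recall what is known in the limit $N\to\infty$ and for finite $N$.

### 1.1. The Airy process and the polymer endpoint

Let $\mathcal A_2$ be the Airy$_2$ process and $\mathcal T$ the maximizer of $\mathcal A_2(t)-t^2$. This variable describes the endpoint of the optimal path in point-to-line last passage percolation [Joh03]. Its law was computed in [MQR13] and, in Painlevé II form, in [Sch12, BLS12]. After the tail bounds of [CH14, QR15], Bothner and Liechty [BL13] obtained an expansion of the form
$$\mathbb P(|\mathcal T|>\tau)\sim C\,\tau^{-145/32}\,e^{-\frac43\tau^3+\frac83\tau^{3/2}-4\tau^{3/4}}.\tag{1.1}$$
For finite systems the results known to us have logarithmic precision. See [AB24] for moderate deviations and [ABGS25] for large deviations of last passage geodesics.

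### 1.2. Bounds for finite $N$

Formulas for the joint law of $(\mathcal M_N^\star,\mathcal T_N^\star)$ appear in [RS11, NR17a]. Nguyen and Remenik [NR17a] showed that the rescaled argmax converges to $\mathcal T$ in all three models. For bridges they also proved that, when $N\varepsilon^3$ is large,
$$c_1e^{-c_2N\varepsilon^3}\le\mathbb P\big(|\mathcal T_N^{\rm bb}-\tfrac12|>\varepsilon\big)\le c_3e^{-\frac{32}3N\varepsilon^3+O(N^{2/3})}.\tag{1.2}$$
Here $c_2$ is unspecified, and the two bounds hold for $\varepsilon$ up to about $0.16$ and $0.38$ respectively. For the half-line models they conjectured the decay $e^{-\frac{64}3N\varepsilon^3}$. We are not aware of later progress on (1.2) or on the conjecture.

### 1.3. Location of the maximum

Throughout the paper,
$$n=N\ \ (\mathrm{bb}),\qquad n=2N\ \ (\mathrm{be}),\qquad n=2N-1\ \ (\mathrm{rbb}).$$
For $0<\varepsilon<\frac12$ put
$$\rho=\frac{2\varepsilon}{1-4\varepsilon^2},\qquad \tau=n^{1/3}\rho,\qquad I(\varepsilon)=2\rho-\log\frac{1+2\varepsilon}{1-2\varepsilon}=\tfrac{32}3\varepsilon^3+O(\varepsilon^5),$$
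and
$$A^{\rm bb}(\varepsilon)=\frac{e^{-2\rho^2}}{(1-4\varepsilon^2)^{5/2}},\qquad A^{\rm be}(\varepsilon)=A^{\rm rbb}(\varepsilon)=(1+2\varepsilon)\,e^{-\frac{2\varepsilon}{1+2\varepsilon}-\frac{\rho^2}2}A^{\rm bb}(\varepsilon).$$
Finally let $\mathsf c=2^{-29/6}\pi^{-1/2}e^{9/4+\zeta'(-1)/2}$, where $\zeta$ is the Riemann zeta function.

**Theorem 1.1.** *Fix $\varepsilon_0<\frac12$. In each of the three models, as $N\varepsilon^3\to\infty$, uniformly in $\varepsilon\in(0,\varepsilon_0]$,*
$$\mathbb P\big(|\mathcal T_N^\star-\tfrac12|>\varepsilon\big)=(1+o(1))\;\mathsf c\,A^\star(\varepsilon)\,\tau^{-145/32}\exp\Big(-nI(\varepsilon)+\tfrac83\tau^{3/2}-4\tau^{3/4}\Big).$$

**Corollary 1.2.** *If $\varepsilon\to0$ and $N\varepsilon^3\to\infty$, then $-\log\mathbb P(|\mathcal T_N^\star-\frac12|>\varepsilon)$ is asymptotic to $\frac{32}3N\varepsilon^3$ for bridges and to $\frac{64}3N\varepsilon^3$ for the two half-line models.*

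Thus the conjectured exponent is correct, although the factor in front of the exponential is not a constant. For fixed $\varepsilon$ the exponent contains terms of orders $N$, $N^{1/2}$ and $N^{1/4}$.

*Remark.* Letting $N\to\infty$ with $\tau$ fixed, Theorem 1.1 and [NR17a, Cor. 1.3] give (1.1) with $C=\mathsf c$. The constant printed in the arXiv version of [BL13] is $\frac{\pi^2}{2e}\mathsf c$. Part of the difference is the factor $4/\pi^2$ in Schehr's formula, which is not carried into Section 4 of that paper. The remaining factor $e/2$ would result from replacing $e^{H/2\eta}$ in Lemma 4.2 below, which tends to $e$ at the saddle point in this limit, by $1+H/2\eta$. Our proof does not use [BL13].

### 1.4. The ends of the time interval

The second theorem covers the values of $\varepsilon$ left out above. Let
$$\Phi(\alpha)=\frac12\int_\alpha^1\frac{(1-z)^2}{z}\,dz,\qquad \mathcal J(z)=\min_{0<\alpha\le1}\Big\{\frac{\alpha}{2z}+\Phi(\alpha)\Big\}.$$

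**Theorem 1.3.** *Let $N\to\infty$ and $t=\frac12-\varepsilon\to0$, at arbitrary relative speeds. In each of the three models,*
$$-\log\mathbb P\big(|\mathcal T_N^\star-\tfrac12|>\varepsilon\big)\sim\mathcal R:=\inf_{m>0}\Big\{\frac{m^2}{2t}-\log\mathbb P(\mathcal M_N^\star\le m)\Big\}.$$
*For bridges, $\mathcal R\sim N^2\mathcal J(Nt)$.*

For bridges the rate therefore crosses over from $N/2t$ to $\frac12N^2\log\frac1{Nt}$ when $t$ is of order $1/N$. In this range we do not obtain the prefactor, and on the half-line we leave $\mathcal R$ in terms of the law of the maximum, which is given by [NR17a, Thm. 1.5].

### Outline

Section 2 contains the determinantal formulas and some a priori bounds. Section 3 expresses the relevant resolvent through a Lax pair, a finite $N$ counterpart of the structure in [Sch12, BLS12], and derives the lower tail of the maximum. Section 4 finds the asymptotics of the joint density. The theorems are proved in Section 5.

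## 2. Determinantal formulas and correlation inequalities

We assume $N\ge2$ and write $B=B_N$, $\mathcal M=\mathcal M_N^\star$, $\mathcal T=\mathcal T_N^\star$. Let $F^\star(x)=\mathbb P(\mathcal M^2\le x)$, and let $f^\star(x,t)$ be the joint density of $(\mathcal M^2,\mathcal T)$. The letters $c,C$ denote positive constants which may change between occurrences. We use the variables
$$t=\tfrac12-\varepsilon,\qquad a=\frac t{1-t}=e^{-2s},\qquad S=\sinh 2s,\qquad x=m^2,\qquad y=n-x.$$
Then $\tanh s=2\varepsilon$, $S=2\rho$ and $I=S-2s$. By time reversal, the probability in both theorems is $2\mathbb P(\mathcal T\le t)$.

Set $\eta_0=1-a$ and
$$\phi(\xi)=x\xi+\frac{x\xi^2}{2a}+n\log(1-\xi),\qquad r(\xi)=e^{-2x\xi}\Big(\frac{1+\xi}{1-\xi}\Big)^n.$$
A direct computation gives
$$\phi(\eta_0)=nI-yS,\qquad \operatorname{Re}\phi(1-ae^{i\theta})-\phi(\eta_0)=x(1-\cos\theta)(1-a\cos\theta).\tag{2.1}$$

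### 2.1. The joint density

Let $\mathcal V=\operatorname{span}\{(1-\xi)^{-j}:1\le j\le n\}$, and let $\Pi$ take the principal part at $\xi=1$. For $g\in\mathcal V$ define
$$\mathsf Ag=\Pi[r(\xi)g(-\xi)],\qquad \mathsf Jg(\xi)=-g(2-\xi),\qquad u(g)=-\frac1{2\pi i}\int_{i\mathbb R}\xi e^{\phi(\xi)}g(\xi)\,d\xi.$$
Put $v=\Pi[\xi e^{-\phi(\xi)}]$ and $\mathsf A_\vartheta=\mathsf A-\vartheta\,v\otimes u$. The next result restates formulas of [RS11, NR17a]. We derive it in order to fix the normalization.

**Proposition 2.1.** *For bridges,*
$$F^{\rm bb}=\det(\mathsf I-\mathsf A),\qquad f^{\rm bb}=\frac x{t^3}\,\partial_\vartheta\det(\mathsf I-\mathsf A_\vartheta)\big|_{\vartheta=0}.$$
*On the half-line, if $n\to\infty$ with $x/n\to1$ and $s$ bounded,*
$$F^\star=\det(\mathsf I-\mathsf A(\mathsf I+\mathsf J))+O(e^{-n}),\qquad f^\star=\frac x{t^3}\,\partial_\vartheta\det(\mathsf I-\mathsf A_\vartheta(\mathsf I+\mathsf J))\big|_{\vartheta=0}+O(e^{-nI-n/4}).$$
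*Moreover, $\det(\mathsf I\mp\mathsf A)>0$ for all $x>0$.*

*Proof.* For a single path, let $P^m(z,w)$ be the time one transition density with killing at $m$, and let $\nu_t(z)$ be the density of the hitting time of $m$ from $z$. The joint density of the maximum, its location and the endpoint is $2\nu_t(z)\nu_{1-t}(w)$ [CFS87]. The path switching in the Karlin–McGregor argument preserves the union of the graphs, and hence preserves $(\mathcal M,\mathcal T)$. So for distinct endpoints $z_i,w_j$ the ratio
$$\det\big[P^m(z_i,w_j)+2\vartheta\,\nu_t(z_i)\nu_{1-t}(w_j)\big]\Big/\det\big[P^\infty(z_i,w_j)\big]$$
equals $\mathbb P(\mathcal M\le m)$ at $\vartheta=0$, and its $\vartheta$-derivative there is the density of $(\mathcal M,\mathcal T)$.

Multiply all kernels by $\sqrt{2\pi}\,e^{(z^2+w^2)/2}$ and let the endpoints tend to $0$. The determinants become determinants of Taylor coefficients. For $Q=\sum Q_{ij}z^iw^j$ and $h=\sum h_iz^i$ write $[Q]=(\sqrt{i!j!}\,Q_{ij})_{0\le i,j<n}$ and $[h]=(\sqrt{i!}\,h_i)_{0\le i<n}$. Let
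$$Q_m(z,w)=e^{zw-2(m-z)(m-w)},\qquad h_{m,t}(z)=\frac{m-z}{\sqrt{2\pi t^3}}\,e^{z^2/2-(m-z)^2/2t}.$$
For bridges the limit of the ratio is
$$\det\big(\mathsf I-[Q_m]+\vartheta\sqrt{8\pi}\,[h_{m,t}]\otimes[h_{m,1-t}]\big).\tag{2.2}$$

In the basis $z^i/\sqrt{i!}$, the matrix $[Q]$ represents the map $G\mapsto G(\partial_w)Q(z,w)|_{w=0}\bmod z^n$ on polynomials of degree less than $n$. Identify these polynomials with $\mathcal V$ through $z=m(1-\xi)$ and $G=(1-\xi)^ng$. Since $Q_m$ sends $G$ to $e^{-2m(m-z)}G(2m-z)$, it becomes $\mathsf A$. The vector $[h_{m,t}]$ becomes $m(2\pi t^3)^{-1/2}e^{x/2}v$. By the Gaussian integral
$$h_{m,1-t}(w)=-\frac{xe^{-x/2}}{t^{3/2}}\,\frac1{2\pi i}\int_{i\mathbb R}\xi\,e^{x\xi+x\xi^2/2a}\,e^{m(1-\xi)w}\,d\xi,$$
the covector $[h_{m,1-t}]$ becomes $xt^{-3/2}e^{-x/2}u$. As $dx=2m\,dm$, the formulas for bridges follow.

Let $\varphi_i$ be the Hermite functions. Their generating function shows that $[Q_m]_{ij}=\int\varphi_i(z)\varphi_j(2\sqrt2m-z)\,dz$. The reflection appearing here is unitary, and for $m>0$ it maps no nonzero element of $\operatorname{span}\{\varphi_i:i<n\}$ into that span. Hence $\|[Q_m]\|<1$, which proves the last claim.

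On the half-line put $\varsigma=(-1)^{n-1}$ and let $\mathsf g$ be the standard Gaussian density. The method of images gives
$$P^m(z,w)=\sum_{j\in\mathbb Z}(-\varsigma)^j\big[\mathsf g(z-w-2jm)+\varsigma\,\mathsf g(z+w-2jm)\big],$$
$$e^{z^2/2}\nu_t(z)=\sum_{j\ge0}(-\varsigma)^j\big[h_{(2j+1)m,t}(z)+\varsigma\,h_{(2j+1)m,t}(-z)\big].$$
The limit is therefore (2.2) restricted to the $N$ indices with the parity of $n-1$, after the replacements
$$[Q_m]\to2\sum_{j\ge1}(-\varsigma)^{j-1}[Q_{jm}],\qquad [h_{m,\cdot}]\to\sqrt2\sum_{j\ge0}(-\varsigma)^j[h_{(2j+1)m,\cdot}].$$
(The 2016 preprint of [NR17a] has $2$ in place of $\sqrt2$. The case of one reflected path with $m$ large confirms $\sqrt2$.) The projection onto these indices is $\frac12(\mathsf I+\mathsf J)$, so the first terms of the series give the stated main terms.

To bound the other terms, apply Cauchy's estimate on circles of radius $\sqrt{n/e}$, using $i!\le e\sqrt n\,(n/e)^i$ for $i\le n$. For large $n$ and $t'\in\{t,1-t\}$ this gives
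$$\|[Q_{jm}]\|\le e^{-j^2n/2}\ \ (j\ge2),\qquad \|[h_{jm,t'}]\|\le e^{-j^2n/4t'}\ \ (j\ge3),\qquad \|[h_{m,1-t}]\|\le e^{0.6n}.$$
Cauchy's estimate on $|z|=am$, together with (2.1), gives $\|[h_{m,t}]\|\le e^{-nI+n/2+o(n)}$. The $N\times N$ matrices involved have norm at most $3+o(1)$. On such matrices the determinant and the adjugate are bounded and Lipschitz with constant $e^{0.55n}$. Since $I\le1/2t$, the total error in $f^\star$ is at most $e^{-nI-0.35n+o(n)}$, and the error in $F^\star$ is $O(e^{-n})$. ∎

### 2.2. A priori bounds

Let $x_*$ be the square of the median of $B(\frac12)$. The Tracy–Widom limits for the Gaussian and Laguerre unitary ensembles give $x_*=n+O(n^{1/3})$.

We will use the Gibbs property. On a compact subinterval of $(0,1)$, given everything else, $B$ is a Brownian bridge conditioned to stay above $B_{N-1}$. The resampling argument below follows [CH14], and for its combination with the FKG inequality see [GH22].

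**Lemma 2.2.** *The following hold in each model.*

*(a) $F^\star$ is log-concave. It is bounded above by the function $F^{\rm bb}$ for $N-1$ paths.*

*(b) If $0\le m\le\sqrt{x_*}$ and $0<x'\le\infty$, then $\mathbb P(\max_{[0,t]}B>m\mid\mathcal M^2\le x')\le4\,\mathbb P(B(t)\ge m)$.*

*(c) If $ns^3\ge1$, $0\le x_1\le x_*$ and $x_1<x_2\le\infty$, then*
$$\mathbb P(\mathcal T\le t,\ x_1<\mathcal M^2\le x_2)\le C\,F^\star(x_2)\,e^{2ns-x_1S}.$$

*(d) For bridges, given $\mathcal M\le m$, the path $B$ stochastically dominates $-B_N^{\rm be}$.*

*Proof.* With distinct endpoints, the models are independent Brownian bridges $W_i$ conditioned on one of the events
$$W_1<\dots<W_N,\qquad 0<W_1<\dots<W_N,\qquad |W_1|<W_2<\dots<W_N.$$
In the last case we let $W_1$ start and end at $0$ and set $B_1=|W_1|$. These events are convex, so $m\mapsto\mathbb P(\mathcal M\le m)$ is log-concave by Prékopa's theorem. This function is increasing, so it is also log-concave in $x=m^2$.

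Now impose the constraints only on a finite mesh of times. The joint density of the $B_i$ on the mesh is a product of functions of one variable and of totally positive functions of two variables, namely $e^{czw}$, $\cosh(czw)$ on $\mathbb R_+^2$, and $\mathbf 1_{z<w}$. Hence increasing events are positively correlated [KR80]. This property survives weak limits [EPW67], so it holds for our models, with or without the further conditioning on $\mathcal M\le m$.

Given $B_1$, the other paths are $N-1$ non-intersecting bridges conditioned on an increasing event. This completes (a). For (d), let the endpoints approach $0$ from below. Conditioning further on $\mathcal M\le0$ lowers the paths, and in the limit it produces the mirror image of the excursion model.

For (b), let $\mathcal E=\{\max_{[0,t]}B>m\}$. Positive correlation gives
$$\mathbb P(\mathcal E\mid\mathcal M^2\le x')\le\mathbb P(\mathcal E)\le2\,\mathbb P\big(\mathcal E,\ B(\tfrac12)\ge m\big).$$
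Decompose according to the first point $t'\le t$ of a mesh at which $B>m$, and resample $B$ on $[t',\frac12]$. It dominates a Brownian bridge with both endpoints at least $m$, so $B(t)\ge m$ with conditional probability at least $\frac12$. Refining the mesh proves (b).

For (c) we may assume $x_1S\ge2ns$, since otherwise the bound is trivial. In all three models the points $\sqrt2\cosh(s)B_i(t)$ have intensity at most $2\sum_{j<n}\varphi_j^2$ [TW07]. Mehler's formula gives
$$\sum_{j<n}\varphi_j(z)^2\le a^{-n}\sum_{j\ge0}a^j\varphi_j(z)^2=\frac{e^{2ns-z^2\tanh s}}{\sqrt{\pi(1-a^2)}}.$$
Integrating over $z\ge\sqrt{2x_1}\cosh s$,
$$\mathbb P(B(t)\ge\sqrt{x_1})\le\frac{C\,e^{2ns-x_1S}}{\sqrt{ns(1-a^2)\tanh s}}\le Ce^{2ns-x_1S}.$$
Now apply (b) with $m=\sqrt{x_1}$ and $x'=x_2$. ∎

## 3. Differential equations and the lower tail of the maximum

In this section primes denote $x$-derivatives. Define
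$$F_\pm=\det(\mathsf I\mp\mathsf A),\qquad L_\pm=\log F_\pm,\qquad H=L_+'+L_-',$$
$$q=L_+'-L_-',\qquad p=xq,\qquad b_\pm=n-x+(xL_\pm')'.$$
The functions $F_\pm$ are entire in $x$, and $F_+=F^{\rm bb}$. As $x\to\infty$, the operator $\mathsf A$ and its derivatives decay exponentially. Let
$$R_\pm=1\pm(\mathsf I\mp\mathsf A)^{-1}\Pi r,\qquad \psi_\pm(\xi)=e^{x\xi}(1-\xi)^nR_\pm(\xi).$$
Thus $R_\pm$ is the unique element of $1+\mathcal V$ for which $R_\pm(\xi)\mp r(\xi)R_\pm(-\xi)$ is regular at $\xi=1$.

### 3.1. The Lax pair and the resolvent

The next two lemmas use standard arguments from the theory of isomonodromic deformations and integrable kernels.

**Lemma 3.1.** *We have*
$$\partial_x\psi_\pm=\xi\psi_\mp\mp q\psi_\pm,\qquad(\xi^2-1)\partial_\xi\psi_\pm=(n\mp p)\xi\psi_\pm+(x\xi^2+b_\pm)\psi_\mp,\tag{3.1}$$
$$R_+(\xi)R_-(-\xi)+R_-(\xi)R_+(-\xi)=2,\qquad \psi_-(0)=F_+/F_-.\tag{3.2}$$
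*Moreover,*
$$H'=-q^2,\qquad b_\pm'=-1\mp2qb_\pm,\qquad p'=b_+-b_-,\tag{3.3}$$
$$(x+b_+)(x+b_-)=n^2-p^2,\qquad xH=y^2-b_+b_-.\tag{3.4}$$

*Proof.* For $g\in\mathcal V$ let $\ell(g)=\lim_{\xi\to\infty}\xi g(\xi)$ and $\mathsf Xg=\Pi[\xi g]=\xi g-\ell(g)$. Then
$$\mathsf A'=-2\mathsf{XA}=\mathsf{AX}-\mathsf{XA}+\Pi r\otimes\ell.$$
The commutator does not contribute to $L_\pm'=\mp\operatorname{tr}[(\mathsf I\mp\mathsf A)^{-1}\mathsf A']$. Hence $L_\pm'=-\ell(R_\pm-1)$, that is,
$$R_\pm(\xi)=1-L_\pm'/\xi+O(\xi^{-2}).\tag{3.5}$$

Let $\mathcal W_\pm$ be the space of functions $\psi=e^{x\xi}\times$ polynomial such that $\psi(\xi)\mp\psi(-\xi)=O((\xi-1)^n)$. Since $\mathsf I\mp\mathsf A$ is invertible, the elements of degree at most $n$ are the multiples of $\psi_\pm$. The operator $\partial_x$ preserves these two spaces, while $\xi$ and $(\xi^2-1)\partial_\xi$ exchange them.

By (3.5), the function $\partial_x\psi_\pm-\xi\psi_\mp\in\mathcal W_\pm$ has degree at most $n$, and its leading coefficient identifies it as $\mp q\psi_\pm$. Equivalently,
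$$R_\pm'=\xi(R_\mp-R_\pm)\mp qR_\pm.\tag{3.6}$$
Next, $(\xi^2-1)\partial_\xi\psi_\pm-(n\mp p)\xi\psi_\pm-x\xi^2\psi_\mp$ lies in $\mathcal W_\mp$. By (3.6) it equals $e^{x\xi}(1-\xi)^n$ times
$$-x\xi R_\pm'+(n-x)R_\pm+(\xi^2-1)\partial_\xi R_\pm,$$
which tends to $b_\pm$ as $\xi\to\infty$. This proves (3.1).

The even polynomial $\psi_+(\xi)\psi_-(-\xi)+\psi_-(\xi)\psi_+(-\xi)$ has degree $2n$ and vanishes to order $n$ at $1$. So it equals $2(1-\xi^2)^n$, which is the first identity in (3.2). The second follows by integrating (3.6) at $\xi=0$ from $x=\infty$.

Adding the two equations (3.6) and comparing coefficients of $1/\xi$ gives $H'=-q^2$. By (3.1), $\partial_\xi\psi_\pm(0)=-b_\pm\psi_\mp(0)$. Substituting this into the $\xi$-derivative of the $x$-equation gives the formula for $b_\pm'$. The formula for $p'$ holds by definition.

Finally, $\psi_+(1)$ and $\psi_-(1)$ are not both zero, since otherwise the polynomial above would vanish to order $n+1$. The $\xi$-equation at $\xi=1$ then gives the first identity in (3.4). The second follows from it because $b_++b_-=2y+H-p^2/x$. ∎

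Write $\mathsf G=(\mathsf I-\mathsf A)^{-1}$ and
$$K(\xi,\eta)=\frac{\xi R_-(\xi)R_+(-\eta)+\eta R_+(\xi)R_-(-\eta)}{\xi^2-\eta^2},\qquad \widetilde K(\xi,\eta)=K(\xi,\eta)-\frac1{\xi-\eta}.$$

**Lemma 3.2.** *The kernel $\widetilde K$ is analytic for $\xi\ne1$, $\eta\ne-1$, and $\widetilde K(\cdot,\eta)\in\mathcal V$. For $g\in\mathcal V$ and any positively oriented contour around $1$ in $\{\operatorname{Re}\eta>0\}$,*
$$(\mathsf G-\mathsf I)g(\xi)=\frac1{2\pi i}\oint\widetilde K(\xi,\eta)g(\eta)\,d\eta.$$
*In particular, $\mathsf Gg(\xi)=\frac1{2\pi i}\oint K(\xi,\eta)g(\eta)\,d\eta$ for $\xi$ outside the contour.*

*Proof.* The numerator of $K$ vanishes at $\xi=-\eta$, and the residue at $\xi=\eta$ is $1$ by (3.2). This gives the first claims. For $\eta\neq\pm1$, the function $K(\xi,\eta)-r(\xi)K(-\xi,\eta)$ is regular at $\xi=1$, by the defining property of $R_\pm$. Hence
$$(\mathsf I-\mathsf A)\widetilde K(\cdot,\eta)=\Pi\big[r(\xi)/(-\xi-\eta)\big].$$
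Integrating against $g(\eta)\,d\eta/2\pi i$ turns the right side into $\mathsf Ag$, and $\mathsf{GA}=\mathsf G-\mathsf I$. ∎

### 3.2. Asymptotics

For $0<x<n$ let
$$k=y^{3/2}n^{-1/2},\qquad \bar p=\sqrt{n^2-x^2}\asymp\sqrt{ny},\qquad \bar q=\bar p/x.$$

**Lemma 3.3.** *On $(0,\infty)$ the functions $p$ and $q$ are positive and decreasing, and $-x<b_+<0$. There is an absolute constant $k_*$ such that, for $k\ge k_*$,*
$$b_\pm=O(\sqrt{n/y}),\qquad p=\bar p\,(1+O(k^{-1})).\tag{3.7}$$
*If in addition $y\le n/2$, then*
$$b_\pm=\mp\frac{1+O(k^{-1})}{2\bar q},\qquad q=\bar q\,(1+O(k^{-2})).\tag{3.8}$$

*Proof.* *Signs.* By Lemma 2.2(a) and (3.3), $q'-q^2=2L_+''\le0$. If $q(x_0)<0$, this forces $q(x)\le-1/(x-x_0+|q(x_0)|^{-1})$ for all $x>x_0$, contradicting exponential decay. So $q\ge0$. By (3.3),
$$p''=-2p\,(b_++b_-)/x.\tag{3.9}$$
A zero of $p$ would be a double zero, so it would force $p\equiv0$ and then $F_+\equiv1$. Hence $p>0$.

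The functions $p$ and $b_\pm$ are analytic at $x=0$. Since $F_+(0)=0$, the function $H$ has a pole there, and $H'=-p^2/x^2$ gives $p(0)>0$. So $q$ is not integrable at $0$, and (3.3) integrates to
$$b_+(x)=-\int_0^xe^{-2\int_z^xq}\,dz,\qquad b_-(x)=b_-(x_1)e^{-2\int_x^{x_1}q}+\int_x^{x_1}e^{-2\int_x^zq}\,dz\tag{3.10}$$
for any $x_1>x$. In particular $-x<b_+<0$.

At a critical point of $p$ we have $b_-=b_+<0$, so $p''>0$ by (3.9). Thus $p$ has no local maximum. As $p$ is positive and tends to $0$ at infinity, it follows that $p'<0$ everywhere.

*Proof of (3.7).* Eliminating $b_-$ from (3.4) gives
$$(x+b_+)\,p'=p^2-n^2+(x+b_+)^2\le p^2-\bar p^2.\tag{3.11}$$
Suppose that $p(x)\le\bar p(x)/2$. On $[x,x+y/2]$ we have $\bar p^2\ge\bar p(x)^2/2$, so $p'\le-\bar p(x)^2/4n$ there. For $k>4$ this makes $p(x+y/2)$ negative, which is impossible. Hence $q\ge\bar q/2\ge\frac12\sqrt{y/n}$ for $k>4$.

Since $q$ decreases, (3.10) gives $|b_+|\le1/2q\le\sqrt{n/y}$. Since $p'<0$, (3.11) then gives $p^2\le\bar p^2+2x|b_+|\le2\bar p^2$. By the mean value theorem there is $x_1\in[x+y/4,x+y/2]$ with $|p'(x_1)|\le4p(x)/y=O(\sqrt{n/y})$. So $b_-(x_1)=O(\sqrt{n/y})$, and by (3.10) the same holds for $b_-(x)$. The estimate for $p$ now follows from
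$$p^2=\bar p^2-x(b_++b_-)-b_+b_-.\tag{3.12}$$

*Proof of (3.8).* For $y\le n/2$ we have $\bar qy\asymp k$. After enlarging $k_*$, (3.7) gives
$$q(z)=\bar q(x)\big(1+O(k^{-1}+|z-x|/y)\big)\qquad\text{for }|z-x|\le y/2.$$
Insert this in (3.10). The boundary term and the range $z<x-y/2$ contribute $O(e^{-ck}/\bar q)$, and the formula for $b_\pm$ follows. Then $b_++b_-=O(1/k\bar q)$, and (3.12) gives the formula for $q$. ∎

To fix a constant of integration we use three known results. Let $\mathsf q$ be the Hastings–McLeod solution of Painlevé II.

- By [NR17b], $F_+(n+2^{-2/3}n^{1/3}\sigma)\to F_{\rm GOE}(\sigma)$ for every $\sigma\in\mathbb R$.
- By [TW96], $2(\log F_{\rm GOE})'(\sigma)=\mathsf q(\sigma)+\int_\sigma^\infty\mathsf q^2$.
- By [BBD08], as $\sigma\to+\infty$,
$$F_{\rm GOE}(-\sigma)\sim2^{-11/48}e^{\zeta'(-1)/2}\sigma^{-1/16}e^{-\frac{\sigma^3}{24}-\frac{\sigma^{3/2}}{3\sqrt2}},\qquad e^{-\int_{-\sigma}^\infty\mathsf q}\sim2^{-1/2}e^{-\frac{\sqrt2}3\sigma^{3/2}}.\tag{3.13}$$

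The following is a counterpart of the Laguerre asymptotics of [DIK08].

**Proposition 3.4.** *Uniformly in $0<\alpha\le1$,*
$$-\log F_+(\alpha n)=n^2\Phi(\alpha)+O\big(1+n\log(1/\alpha)\big).\tag{3.14}$$
*If $k\to\infty$ and $y=O(\sqrt n)$, then $\log F_+\sim-y^3/6n$, $\int_x^\infty q=O(k)$, and*
$$\frac{F_+^2}{F_-}\sim2^{-37/48}e^{\zeta'(-1)/2}\,k^{-1/24}\exp\Big(-\frac{y^3}{6n}-\frac{y^4}{8n^2}-\sqrt2\,k\Big).\tag{3.15}$$

*Proof.* Put $\varkappa=2^{-2/3}n^{1/3}$, $l_n(\sigma)=L_+(n+\varkappa\sigma)$ and $q_n(\sigma)=\varkappa q(n+\varkappa\sigma)$. By (3.3),
$$2\partial_\sigma l_n=q_n+\int_\sigma^\infty q_n^2.$$
The functions $l_n$ are concave, increase to $0$, and converge to $\log F_{\rm GOE}$. So their derivatives converge uniformly and in $L^1$ on each half-line $[\sigma,\infty)$. Subtracting the corresponding identity for $\mathsf q$ and applying Gronwall's inequality gives $q_n\to\mathsf q$. Since $0\le q_n\le2\partial_\sigma l_n$, also $\int_\sigma^\infty q_n\to\int_\sigma^\infty\mathsf q$. Therefore, for fixed $k$ and $\sigma=(2k)^{2/3}$,
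$$F_+^2/F_-\longrightarrow F_{\rm GOE}(-\sigma)\,e^{-\int_{-\sigma}^\infty\mathsf q}.\tag{3.16}$$

For $k\le k_*$, both $L_+$ and $\int_x^\infty q$ are thus bounded. For $k\ge k_*$, (3.4) and (3.7) give
$$2xL_+'=xH+p=y^2+O(\sqrt{ny}).$$
Integrating this identity and (3.7) proves all the claims except (3.15).

For $y=O(\sqrt n)$, (3.4) and (3.8) give
$$\Big(\log\frac{F_+^2}{F_-}\Big)'=\frac{H+3q}2=\frac{y^2}{2n}+\frac{y^3}{2n^2}+\frac1{16y}+\frac32\sqrt{\frac{2y}n}+O\Big(\frac1{ky}\Big).$$
Integrate from the point where $k$ has a large fixed value $k_1$. The error term contributes $O(1/k_1)$. Using (3.16) at that point and then letting $k_1\to\infty$ in (3.13) gives (3.15). ∎

## 4. Joint distribution of the max and the argmax in the tail

In this section limits are taken along arbitrary sequences satisfying
$$s=O(1),\qquad ns^3\to\infty,\qquad y\asymp\sqrt{ns}.\tag{4.1}$$
By Lemma 3.3 and (3.4), we then have
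$$k\asymp(ns^3)^{1/4},\qquad \eta_0\asymp s,\qquad q\asymp\frac sk,\qquad |b_\pm|\sim\sqrt{\frac n{8y}}\asymp\frac ks,\qquad H=\frac{y^2}n+o(s)\asymp s.\tag{4.2}$$
Let $\hat f^\star(x,s)=f^\star(x,t)\,|dt/ds|$ be the joint density in the variables $(x,s)$.

**Proposition 4.1.** *Under (4.1), $\log F^\star(x)\sim-y^3/6n$ and*
$$\hat f^\star(x,s)\sim\chi^\star\,\frac{\cosh s}{2\pi n\sinh^2s}\,\sqrt{\frac n{8y}}\;\frac{F_+^2}{F_-}\;e^{-nI+yS},$$
*where*
$$\chi^{\rm bb}=1,\qquad \chi^{\rm be}=\chi^{\rm rbb}=\frac2{1+a}\exp\Big(-\frac{aH}{2(1+a)}-\frac{H^2}{32}\Big).$$

### 4.1. Estimates for the Lax pair

Let $E(\xi)=e^{-H/2\xi}$ and $\Omega=\{|\xi-1|>1\}\cup\{\operatorname{Re}\xi>\frac75\}$.

**Lemma 4.2.** *(a) For each $c>0$, $R_\pm(-\eta)=e^{H/2\eta}(1+o(1))$ uniformly in $\operatorname{Re}\eta\ge0$, $|\eta|\ge cs$.*

*(b) $R_\pm-E\to0$ locally uniformly in $\Omega$.*

*Proof.* Let $\operatorname{Re}\eta\ge0$ and $|\eta|\ge2q(x)$. By (3.6), the vector $R=(R_+,R_-)(-\eta)$ solves
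$$R'=\eta R-\begin{pmatrix}q&\eta\\ \eta&-q\end{pmatrix}R$$
on $[x,\infty)$ and tends to $(1,1)$ at infinity. The matrix has eigenvalues $\pm\mu$, where $\mu=\eta\sqrt{1+q^2/\eta^2}$ satisfies $\operatorname{Re}\mu\ge0$. It is diagonalized by a matrix $W$ which is analytic in $q/\eta$ on the unit disc, with first column $(1,1)$ at $q=0$. The vector $Z=e^{-\int_x^\infty(\mu-\eta)}W^{-1}R$ satisfies
$$Z'=\operatorname{diag}(0,2\mu)Z-W^{-1}W'Z,\qquad Z(\infty)=(1,0).$$
The diagonal part is a contraction when solved backwards. Since $q$ is monotone, $\int_x^\infty\|W^{-1}W'\|=O(q(x)/|\eta|)$. Gronwall's inequality gives
$$R_\pm(-\eta)=\big(1+O(q/|\eta|)\big)\exp\int_x^\infty(\mu-\eta).\tag{4.3}$$
As $H=\int_x^\infty q^2$, the integral equals $\frac H{2\eta}(1+O(q^2/|\eta|^2))$. This proves (a).

For (b), consider $\hat R_\pm(\xi)=R_\pm(\xi)\mp r(\xi)R_\pm(-\xi)$, which is analytic and bounded in the right half-plane. On the imaginary axis $|r|=1$. There (4.3) gives $|\hat R_\pm|\le C$ for $|\xi|\ge2q$, since $\mu-\eta$ is imaginary. For the other points of the axis, the term containing $\xi$ in (3.6) is skew-Hermitian, so $|\hat R_\pm|\le Ce^{\int_x^\infty q}\le e^{Ck}$.

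Seen from a point with $|\xi|\ge c$, the segment $i[-2q,2q]$ has harmonic measure $O(q)$. At such points of the right half-plane we therefore have
$$\log|\hat R_\pm(\xi)|\le C+Ckq=O(1).$$

For $\operatorname{Re}\xi\ge0$ we have $\log|\frac{1+\xi}{1-\xi}|\le2\operatorname{Re}\xi/|1-\xi|^2$, and for $\operatorname{Re}\xi\ge\frac75$ we have $|\frac{1+\xi}{1-\xi}|\le6<e^{14/5}$. Since $x/n\to1$, eventually $|r|\le1$ on any compact subset of $\Omega\cap\{\operatorname{Re}\xi\ge0\}$. Together with (a), this shows that $R_\pm$ is locally uniformly bounded in the connected set $\Omega$. By (a), $R_\pm-E\to0$ in the left half-plane, and Vitali's theorem gives (b). ∎

For $\operatorname{Re}\eta>0$ define
$$U(\eta)=-\frac1{2\pi i}\int_{i\mathbb R}\xi e^{\phi(\xi)}K(\xi,\eta)\,d\xi.$$
By Lemma 3.2, $u(\mathsf Gg)=\frac1{2\pi i}\oint U(\eta)g(\eta)\,d\eta$ for $g\in\mathcal V$.

**Lemma 4.3.** *For each $c>0$, uniformly in $\operatorname{Re}\eta\ge cs$,*
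$$U(\eta)\sim-\frac{\Lambda}{\eta}\,e^{H/2\eta},\qquad\text{where }\ \Lambda=\frac{|b_+|}{\sqrt{2\pi}}\,\frac{F_+}{F_-}\Big(\frac a{n\eta_0}\Big)^{3/2}.$$

*Proof.* Let $(Y_1,Y_2)(\kappa)=(1+\kappa^2)^{-n/2}\big(\operatorname{Im}\psi_+(i\kappa),\operatorname{Re}\psi_-(i\kappa)\big)/\psi_-(0)$. The other two components cancel by parity, so
$$U(\eta)=-\frac{\psi_-(0)}{2\pi}\int_{\mathbb R}e^{-x\kappa^2/2a}(1+\kappa^2)^{n/2}\,\frac{\kappa^2Y_2R_+(-\eta)+\kappa\eta Y_1R_-(-\eta)}{\kappa^2+\eta^2}\,d\kappa.\tag{4.4}$$
By (3.1), $Y(0)=(0,1)$ and
$$(1+\kappa^2)\partial_\kappa Y_1=-p\kappa Y_1+(x\kappa^2-b_+)Y_2,\qquad(1+\kappa^2)\partial_\kappa Y_2=p\kappa Y_2-(x\kappa^2-b_-)Y_1.$$
Put $\omega=\kappa\sqrt{n\eta_0/a}$. By (4.2),
$$p\kappa^2=O(\omega^2/k),\qquad b_\pm\kappa=O(|\omega|/k),\qquad x\kappa^2/b_+=O(\omega^2/k),\qquad \kappa/s=O(|\omega|/k^2).$$
The terms $x\kappa^2$ cancel in $\partial_\kappa|Y|^2$, so $|Y|\le e^{C(1+\omega^2)/k}$. The second equation then gives $Y_2\to1$ locally uniformly in $\omega$. The first, solved with the integrating factor $(1+\kappa^2)^{p/2}$, gives $Y_1/(|b_+|\kappa)\to1$ locally uniformly, with the global bound $C(1+\omega^2)e^{C\omega^2/k}$.

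Since $x/a-n\sim n\eta_0/a$, the weight $e^{-x\kappa^2/2a}(1+\kappa^2)^{n/2}$ tends to $e^{-\omega^2/2}$ and is eventually at most $e^{-\omega^2/4}$. Also $\eta^2/(\kappa^2+\eta^2)\to1$. This ratio is $O(1+|\kappa|/s)$, as one sees by using $|\kappa^2+\eta^2|\ge|\eta|\operatorname{Re}\eta$ when $|\kappa|>|\eta|/2$.

Dominated convergence, Lemma 4.2(a) and (3.2) show that the second term in (4.4) has the stated asymptotics. The first term is smaller by a factor $O(1/|\eta b_+|)=O(1/k)$. ∎

### 4.2. Proof of Proposition 4.1 for Brownian bridges

Let $\gamma$ be the positively oriented boundary of $\{|\eta-1|\le a,\ \operatorname{Re}\eta\le\frac75\}$. Suppose that $w(\eta)=O(|\eta|/s)$ on $\gamma$, and that $w(\eta)=w_0+o(1)$ when $\eta-\eta_0=o(s)$. We claim that
$$\frac1{2\pi i}\oint_\gamma e^{-\phi(\eta)+H/2\eta}\,w(\eta)\,d\eta=-V\,(w_0+o(1)),\qquad V=\frac{a\,e^{-nI+yS}}{\sqrt{2\pi n\eta_0}}.\tag{4.5}$$

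On the vertical part of $\gamma$, if there is one, $\operatorname{Re}\phi-\phi(\eta_0)\ge\frac95x+n\log\frac25\ge n/2$. That part is therefore negligible. On the arc write $\eta=1-ae^{i\theta}$, so that
$$\phi(\eta)-\phi(\eta_0)=iy\theta+\tfrac12x\eta_0\theta^2+O(n|\theta|^3).$$
Rescale $\theta$ by $(n\eta_0)^{-1/2}=o(s)$. Formula (2.1) provides a Gaussian majorant, and $e^{H/2\eta}$ is bounded on $\gamma$. The linear term produces the factor $e^{-y^2/2n\eta_0}$, which cancels $e^{H/2\eta_0}$ by (4.2). This proves (4.5).

Lemma 4.3 and (4.5) give
$$u(\mathsf Gv)=\frac1{2\pi i}\oint_\gamma\eta e^{-\phi(\eta)}U(\eta)\,d\eta\sim\Lambda V.$$
By Proposition 2.1, $f^{\rm bb}=xt^{-3}F_+\,u(\mathsf Gv)$. The formula for $\hat f^{\rm bb}$ follows from
$$t^{-3}\Big|\frac{dt}{ds}\Big|=\frac{2(1+a)}{a^2},\qquad \frac{\sqrt a\,(1+a)}{(1-a)^2}=\frac{\cosh s}{2\sinh^2s}.$$
The claim about $F^{\rm bb}$ is part of Proposition 3.4. ∎

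### 4.3. Proof of Proposition 4.1 on the half-line

Put $\mathsf T=(\mathsf G-\mathsf I)\mathsf J$. Then $\mathsf I-\mathsf A(\mathsf I+\mathsf J)=(\mathsf I-\mathsf A)(\mathsf I-\mathsf T)$ and $\mathsf I+\mathsf J=(\mathsf I-\mathsf T)+\mathsf{GJ}$. So, whenever $\mathsf I-\mathsf T$ is invertible, the main terms of $F^\star$ and $f^\star$ in Proposition 2.1 are
$$F_+\det(\mathsf I-\mathsf T)\qquad\text{and}\qquad\frac x{t^3}F_+\det(\mathsf I-\mathsf T)\Big[u(\mathsf Gv)+u\big(\mathsf{GJ}(\mathsf I-\mathsf T)^{-1}\mathsf Gv\big)\Big].\tag{4.6}$$

*The limiting operator.* Let $\Sigma\subset\Omega$ be the positively oriented boundary of the rectangle $[-2,\frac32]\times[-2,2]$. It encloses $\gamma$ and $-\gamma$, and $2-\Sigma$ lies in $\{\operatorname{Re}\eta\ge\frac12\}$. By Lemma 3.2,
$$\mathsf Tg(\xi)=\frac1{2\pi i}\oint_\Sigma\widetilde K(\xi,2-z)\,g(z)\,dz.$$
This formula defines an operator on $C(\Sigma)$ with range in $\mathcal V$, so its Fredholm determinant is the determinant in (4.6). By Lemma 4.2, its kernel differs uniformly by $o(1)$ from that of
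$$\mathsf T_Hg(\xi)=\frac1{2\pi i}\oint_\Sigma\frac{E(\xi)/E(2-z)-1}{\xi+z-2}\,g(z)\,dz.$$
Near the removable singularities $\xi=\pm(2-z)$ this follows from the maximum principle in $\xi$.

Let $e_\eta(\xi)=E(\xi)/(\xi-\eta)$, and for $w$ outside $\Sigma$ let
$$\mathcal Cg(w)=\frac1{2\pi i}\oint_\Sigma\frac{g(z)\,dz}{E(2-z)(z-w)},\qquad \lambda(g)=\mathcal Cg(2).$$
Lemmas 3.2, 4.2 and 4.3, together with (4.5), give
$$\mathsf Gv=-V\eta_0\,(e_{\eta_0}+o(1))\ \text{ in }C(\Sigma),\qquad u(\mathsf{GJ}g)=\frac1{2\pi i}\oint_\Sigma U(2-z)g(z)\,dz=\Lambda\big(\lambda(g)+o(\|g\|)\big).\tag{4.7}$$

*Its inverse.* We solve $(\mathsf I-\mathsf T_H)g=e_\eta$ for $\eta\in[0,1)$. The function
$$\Theta(\xi)=\frac{E(\xi)E(2-\xi)}{E(2-\eta)}\Big(\frac1{\xi-\eta}+\frac1{\xi+\eta-2}\Big)$$
is odd under $\xi\mapsto2-\xi$ and vanishes at infinity. Hence $\Theta(\xi)=g_\eta(\xi)-g_\eta(2-\xi)$, where $g_\eta$ is the sum of its principal parts on the set $\{0,\eta\}$.

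The function $\Theta(z)/E(2-z)-1/(z+\eta-2)$ is analytic off $\{0,\eta\}$ and vanishes at infinity. On $\{0,\eta\}$ it has the same principal parts as $g_\eta(z)/E(2-z)$. Therefore
$$\mathcal Cg_\eta(w)=\frac1{w+\eta-2}-\frac{\Theta(w)}{E(2-w)}.$$
For large $\xi$ it follows that
$$\mathsf T_Hg_\eta(\xi)=E(\xi)\,\mathcal Cg_\eta(2-\xi)+g_\eta(2-\xi)=g_\eta(\xi)-e_\eta(\xi).$$
By analytic continuation, $(\mathsf I-\mathsf T_H)g_\eta=e_\eta$ on $\Sigma$. Letting $w\to2$ gives
$$1-\eta\lambda(g_\eta)=\frac{2E(2)}{(2-\eta)E(2-\eta)},\qquad \lambda(g_0)=-\frac12-\frac H8.\tag{4.8}$$

*Its determinant.* Differentiating the kernel gives $\partial_H\mathsf T_H=-\frac12e_0\otimes\lambda$. So $\partial_H\log\det(\mathsf I-\mathsf T_H)=\frac12\lambda(g_0)$ as long as the determinant is nonzero. Since $\mathsf T_0=0$, we obtain for all $H\ge0$
$$\det(\mathsf I-\mathsf T_H)=e^{-H/4-H^2/32}.$$
This is a constant of the Toeplitz plus Hankel type studied in [BE01].

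*Conclusion.* As $H$ is bounded, $\mathsf I-\mathsf T_H$ is uniformly invertible. The inverse and the determinant of $\mathsf I-\mathsf T$ thus differ by $o(1)$ from those of $\mathsf I-\mathsf T_H$. By (4.7) and (4.8), the bracket in (4.6) is asymptotic to
$$\Lambda V\,\frac{2E(2)}{(1+a)E(1+a)}.$$
The main terms in (4.6) are therefore $e^{O(\sqrt n)}$ and $e^{-nI+O(\sqrt n)}$, so the errors in Proposition 2.1 are negligible. We conclude that $F^\star\sim F_+e^{-H/4-H^2/32}$ and $\hat f^\star\sim\chi^\star\hat f^{\rm bb}$, where $\hat f^{\rm bb}$ refers to $n$ bridges. ∎

## 5. Tails of the argmax

### 5.1. Proof of Theorem 1.1

Here $s$ is bounded and $ns^3\to\infty$. Let
$$y_0=\sqrt{2nS}=2n^{1/3}\tau^{1/2},\qquad k_0=y_0^{3/2}n^{-1/2}=2^{3/2}\tau^{3/4},\qquad \Xi=Sy_0=4\tau^{3/2}.$$
We have to integrate $\hat f^\star(n-y,s')$ over $s'\ge s$ and $y<n$.

*The main region.* Proposition 4.1 holds uniformly for $s\le s'\le2s$ and $y_0/2\le y\le3y_0$. In this region $y=o(ns^2)$, so the exponent $2ns'-x\sinh2s'$ has $s'$-derivative $-(1+o(1))\,4n\sinh^2s'$. The $s'$-integral is concentrated within distance $O(1/ns^2)=o(s)$ of $s$, and it is asymptotic to $\hat f^\star(n-y,s)/(4n\sinh^2s)$.

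For the $y$-integral use (3.15) and put $y=y_0+z\sqrt{n/y_0}$. For bounded $z$,
$$yS-\frac{y^3}{6n}-\sqrt2\,k=\frac83\tau^{3/2}-4\tau^{3/4}-\frac{z^2}2-\frac{3z}{\sqrt2}+o(1).$$
The left side has second $z$-derivative at most $-\frac12$ throughout the region, so dominated convergence applies. The $z$-integral gives $\sqrt{2\pi}\,e^{9/4}$.

The remaining factors may be evaluated at $y_0$, where $y_0^4/8n^2=2\rho^2$ and $H=2S+o(1)$. Since $\frac2{1+a}=1+2\varepsilon$ and $\frac{aS}{1+a}=\frac{2\varepsilon}{1+2\varepsilon}$, we have $\chi^\star\sim A^\star/A^{\rm bb}$ there. The main region therefore contributes to $2\mathbb P(\mathcal T\le t)$ an amount asymptotic to
$$\frac{A^\star}{A^{\rm bb}}\cdot\frac{\cosh s}{4\pi n^2\sinh^4s}\cdot\frac{\sqrt\pi\,n}{2y_0}\cdot2^{-37/48}e^{9/4+\zeta'(-1)/2}\,k_0^{-1/24}\,e^{-2\rho^2}\,e^{-nI+\frac83\tau^{3/2}-4\tau^{3/4}}.$$
Substituting $\sinh s\cosh s=\tau n^{-1/3}$ and $\cosh^2s=(1-4\varepsilon^2)^{-1}$ gives the expression in the theorem. In particular, this contribution equals $e^{-nI+(2/3+o(1))\Xi}$.

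*The other regions.* We use Lemma 2.2(c), which applies because $y_0\gg n^{1/3}$.

- The region $y\le y_0/2$ contributes at most $Ce^{-nI+\Xi/2}$.
- The region $s'\ge2s$, $y\le3y_0$ contributes at most $Ce^{-n(\sinh4s-4s)+O(\Xi)}$. This is $O(e^{-nI})$, since $\sinh4s-4s\ge I+cs^3$ and $\Xi=o(ns^3)$.
- For the region $y\ge3y_0$, Proposition 4.1 gives $\log F^\star(n-jy_0)\sim-j^3\Xi/3$ for $j=1,3$. By log-concavity, eventually $F^\star(n-jy_0)\le e^{-2j\Xi}$ for all $j\ge3$. Splitting into intervals of length $y_0$, this region contributes at most $Ce^{-nI}\sum_{j\ge3}e^{-2j\Xi+(j+1)\Xi}$.

All three are negligible compared with the main region. This proves Theorem 1.1. Corollary 1.2 follows, because $\tau^{3/2}=o(nI)$. ∎

### 5.2. Proof of Theorem 1.3

Now $t\to0$, so $2tS\to1$ from below and $2s\le\log(1/t)$. Write $\mathcal R=\inf_x\{x/2t-\log F^\star(x)\}$. We first check that
$$n\log(1/t)=o(\mathcal R),\qquad \mathcal R\le(1+o(1))\,\frac n{2t}.\tag{5.1}$$
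If $x\ge n\sqrt t$, then $x/2t\ge n/(2\sqrt t)$. If $x\le n\sqrt t$, then $-\log F^\star(x)\ge cn^2\log(1/t)$ by Lemma 2.2(a) and (3.14). This gives the first claim. For the second take $x=n-\sqrt n$, where $\log F^\star(x)=O(\sqrt n)$ by Proposition 4.1.

*Upper bound.* Divide $[0,x_*]$ into $O(n/t)$ intervals $[x_1,x_2]$ of length at most $t$. For each of them,
$$\log F^\star(x_2)-x_1S\le-2tS\,\mathcal R+1.$$
Applying Lemma 2.2(c) to these intervals and to $(x_*,\infty)$, and then using (5.1),
$$\mathbb P(\mathcal T\le t)\le Ce^{2ns}\Big(\frac nt\,e^{-2tS\mathcal R}+e^{-x_*S}\Big)\le e^{-(1-o(1))\mathcal R}.$$

*Lower bound.* By (5.1) we can choose $x=m^2\ge nt\log(1/t)$ with $x/2t-\log F^\star(x)\sim\mathcal R$. Fix $\delta\in(0,\frac14)$ and let $t_0=\delta t$, $t_1=(1-\delta)t$ and $t_2=t_1+t/\delta$. Consider the event
$$\mathcal G=\Big\{\mathcal M\le m,\ \max_{[0,t_2]}|B|\le\delta^2m/3\Big\}.$$

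The variable $B(t_2)$ has the law of $2\sqrt{t_2(1-t_2)}\,B(\frac12)$, so it is of order $\sqrt{nt}=o(\min(m,\sqrt{x_*}))$. By Lemma 2.2(b), the upper constraint on $B$ in $\mathcal G$ holds with probability tending to $1$ given $\mathcal M\le m$. The lower constraint is automatic on the half-line. For bridges it follows from Lemma 2.2(d) and the same estimate for excursions. Hence $\mathbb P(\mathcal G)\sim F^\star(x)$.

Let $\beta$ be the function which vanishes outside $(t_0,t_2)$, equals $(1+\delta)m$ at $t_1$, and is linear on $[t_0,t_1]$ and $[t_1,t_2]$. On $\mathcal G$,
$$(B+\beta)(t_1)\ge(1+\delta-\delta^2/3)\,m>(1+\delta-2\delta^2/3)\,m\ge\max_{[t,1]}(B+\beta).$$
So $B+\beta$ attains its maximum before time $t$. Also, adding $\beta\ge0$ to the top path preserves non-intersection. The Gibbs property on $[t_0,t_2]$ and the Cameron–Martin formula now give
$$\mathbb P(\mathcal T\le t)\ge\mathbb E\Big[\mathbf 1_{\mathcal G}\,e^{-\int\dot\beta\,dB-\frac12\int\dot\beta^2}\Big]\ge\mathbb P(\mathcal G)\,e^{-(1+C\delta)x/2t}.$$
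In the last step we used that $\dot\beta$ is piecewise constant, so that $\int\dot\beta\,dB=O(\delta^2x/t)$ on $\mathcal G$. Letting $\delta\to0$ gives the lower bound.

*The rate for bridges.* The error in (3.14) is $o(n\alpha/2t+n^2\Phi(\alpha))$, uniformly in $\alpha\in(0,1]$. Values $x>n$ cannot lower the infimum by more than $O(1)$. Hence $\mathcal R\sim N^2\mathcal J(Nt)$. ∎
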